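\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness for the stochastic CH equation]{Uniqueness of dissipative solutions for the Camassa--Holm equation with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35A02, 60H15 Secondary: 35R60, 35B60}
\keywords{Stochastic Camassa--Holm equation, transport noise, pathwise uniqueness, dissipative solutions, vanishing viscosity}

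\begin{abstract}
We prove that the periodic Camassa--Holm equation with position dependent transport noise has exactly one global weak dissipative solution for every initial datum in $H^1$. This solution is defined on the given probability space, obeys an Oleinik inequality, and is the almost sure limit of the viscous approximations. The result covers finitely many non-commuting smooth vector fields, additive and linear multiplicative terms, and Holm's Lie transport noise. The uniqueness class is defined by an $L^3$ condition on the positive part of the slope, and the exponent $3$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation with transport noise,
\begin{equation}\label{SCH}
du+(uu_x+p_x)\,dt+\sigma(x)u_x\circ dW=0,\qquad p-p_{xx}=u^2+\tfrac12u_x^2,
\end{equation}
is a random perturbation of the shallow water model from \cite{CH}. Here $x\in\T=\Real/\mathbb Z$, $W$ is a Brownian motion, and the stochastic differential is of Stratonovich type. Noise of this kind models advection by unresolved scales. It is suggested by Holm's stochastic variational principle \cite{H,CrH}, which leads to \eqref{SCH} with an additional nonlocal noise term.

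Already for $\sigma=0$ waves break, i.e., $u_x$ tends to $-\infty$ in finite time, and weak solutions in $H^1$ can be continued in many ways. Conservative solutions \cite{BC1} keep the energy that concentrates at wave breaking. Dissipative solutions \cite{XZ,BC2,HR} discard it, and they are the ones selected by vanishing viscosity. The uniqueness of conservative solutions is due to Bressan, Chen, and Zhang \cite{BCZ}. The uniqueness of dissipative solutions was proved by Jamr\'oz \cite{J} and, by another method, by Grunert \cite{G}.

Much less is known if $\sigma$ is not constant. Regular solutions exist locally in time \cite{ABD}, and the viscous equation is globally well posed \cite{HKP}. For $\sigma\in W^{2,\infty}$ and data in $H^1$, Galimberti, Holden, Karlsen, and Pang \cite{GHKP} constructed global martingale solutions of \eqref{SCH}. These are limits of a subsequence of viscous solutions on a new probability space. Their work leaves three questions open.
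\begin{itemize}
\item Is $u_x$ bounded from above for $t>0$? It is pointed out in \cite[Section 1.2]{GHKP} that no such bound is known.
\item Is there a class of weak solutions in which one has both existence and pathwise uniqueness?
\item Do the viscous solutions converge on the original probability space, so that their limit is a function of the data and the noise?
\end{itemize}
One-sided estimates are available for the stochastic Hunter--Saxton equation \cite{HKP2} and for the CH equation with the spatially homogeneous noise $u\,dW$, for which martingale solutions were recently obtained in \cite{LYZ}. For Holm's noise we know of no earlier existence theorem for dissipative solutions.

In this article we answer all three questions affirmatively, see Theorem~\ref{main}. We call a weak solution dissipative if
\begin{itemize}
\item $u(t)\to u_0$ in $H^1$ as $t\downarrow0$,
\item the positive part of $u_x$ belongs to $L^3$ away from $t=0$.
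\end{itemize}
The second condition is weaker than the one-sided bounds which are assumed, on the line and for $\sigma=0$, in \cite{J,G}. It cannot be replaced by an $L^s$ condition with $s<3$, nor by the energy inequality of \cite{GHKP}, see Appendix~\ref{app}.

The proof rests on the main idea of \cite{G}, which in turn builds on \cite{BCZ}. One keeps track of the dissipated energy by means of a \emph{dummy measure} $\nu$, which dominates the energy density and solves a transport equation without loss. Labeling particles with the help of $\nu$ yields a Lipschitz continuous family of characteristics, although the velocity is only H\"older continuous. The one-sided condition then prevents collapsed characteristics from opening up again.

To bring this idea to bear on \eqref{SCH}, we remove the noise by a stochastic flow, as is done for regular solutions in \cite{ABD}. For each outcome this gives an equation of the form
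\[
v_t+bv_z=R,\qquad b_z=mv_z+h,\qquad R_z=\tfrac12mv_z^2+cv_z+g,\qquad m>0,
\]
see Section~\ref{sec:char}. Its coefficients are not differentiable in time, its energy is not conserved, and there is no known semigroup to compare with. Moreover, the measure $\nu$, which in \cite{G} is part of the solution concept, has to be constructed. We obtain it from the $L^3$ condition. Along the resulting characteristics $y(t,\xi)$, with $U=v(t,y)$, the functions $\alpha=\sqrt{y_\xi}$ and $\beta=U_\xi/\sqrt{y_\xi}$ satisfy
\[
y_t=b,\qquad U_t=R,\qquad \alpha_t=\tfrac12h\alpha+\tfrac12m\beta,\qquad \beta_t=g\alpha+(c-\tfrac12h)\beta
\]
until $\alpha$ vanishes, after which the particle carries no energy. The square root variable is borrowed from \cite{Le2}. As in \cite{BC2,HR}, the zero of $\alpha$ is transversal, and this gives uniqueness, see Section~\ref{sec:unique}. In Section~\ref{sec:exist} we combine uniqueness with the compactness argument of Xin and Zhang \cite{XZ} to prove that the viscous solutions converge. After the change of variables, probability is needed only for the energy estimate in Section~\ref{sec:final}.

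One case of \cite{GHKP} is not covered. For \eqref{SCH} we need $\sigma\in W^{2,\infty}$ if $\sigma$ has no zeros, but $\sigma\in W^{3,\infty}$ otherwise. We do not know whether the extra derivative is necessary.

\section{Characterizing dissipative solutions in a moving frame}\label{sec:char}

We first define dissipative solutions and state the main result. Afterwards we transform the stochastic equation into a family of deterministic ones.

The time $T>0$ is arbitrary but fixed, and function spaces are taken over $\T$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, $f_+=\max(f,0)$, $\Lambda=1-\partial_x^2$, and
\[
\X=C([0,T]\times\T)\cap L^2(0,T;H^1).
\]
One has $\Lambda^{-1}f=G*f$, where $G(x)=\cosh(x-\frac12)/(2\sinh\frac12)$ for $0\le x\le1$. Let $W^1,\dots,W^K$ be independent Brownian motions with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions, and let $u_0$ be an $\mathcal F_0$-measurable random variable in $H^1$. For $\eps\in[0,1]$ we consider
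\begin{equation}\label{SPDE}
du+(uu_x+p_x)\,dt+\sum_k(L_ku+\eta_k)\circ dW^k=\eps u_{xx}\,dt,
\end{equation}
where $p=G*(u^2+\frac12u_x^2)$ and the noise is one of the following.
\begin{itemize}
\item[(N1)] $L_ku=\sigma_ku_x+\gamma_ku$, with $\sigma_k,\gamma_k,\eta_k\in C^\infty$.
\item[(N2)] Holm's noise: $\sigma_k\in C^\infty$, $\eta_k=0$, and
\[
L_ku=\Lambda^{-1}(\sigma_k\partial_x+2\sigma_k')\Lambda u=\sigma_ku_x+G*(2\sigma_k'u+\sigma_k''u_x).
\]
\item[(N3)] $K=1$, $L_1u=\sigma u_x$, and $\eta_1=0$, where either $\sigma\in W^{3,\infty}$, or $\sigma\in W^{2,\infty}$ has no zeros.
\end{itemize}
With $F=\eps u_{xx}-uu_x-p_x$, the It\^o form of \eqref{SPDE} is the identity
\begin{equation}\label{Ito}
u(t)=u_0+\int_0^t\Big(F+\frac12\sum_kL_k(L_ku+\eta_k)\Big)ds-\sum_k\int_0^t(L_ku+\eta_k)\,dW^k
\end{equation}
in $H^{-1}$.

\begin{definition}\label{def:u}
An adapted process $u$ is a weak dissipative solution of \eqref{SPDE} with $\eps=0$ if, almost surely,
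\begin{enumerate}
\item $u\in C([0,T]\times\T)\cap L^\infty(0,T;H^1)$ and \eqref{Ito} holds for all $t\in[0,T]$,
\item $u(t)\to u_0$ in $H^1$ as $t\downarrow0$,
\item\label{L3} $(u_x)_+\in L^3((s,T)\times\T)$ for every $s>0$.
\end{enumerate}
For $\eps>0$, a viscous solution is an adapted process with paths in $C([0,T];H^1)\cap L^2(0,T;H^2)$ which satisfies \eqref{Ito}.
\end{definition}

\begin{theorem}\label{main}
Assume one of \textup{(N1)--(N3)}.
\begin{enumerate}
\item On the given probability space there exists a weak dissipative solution $u$ with initial data $u_0$, and any two such solutions are indistinguishable. The solution is a measurable function of $(u_0,W)$, and its law is determined by the law of $u_0$.
\item Almost surely, $u$ is right continuous in $H^1$, and there is a finite random constant $D$ such that
\begin{equation}\label{Oleinik}
u_x(t,x)\le D\Big(1+\frac1t\Big)\quad\text{for all }t\in(0,T]\text{ and a.e. }x.
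\end{equation}
Moreover, $\Ex\sup_{t\le T}\norm{u(t)}_{H^1}^2\le C(1+\Ex\norm{u_0}_{H^1}^2)$, where $C$ depends only on $T$ and the noise coefficients.
\item\label{main3} For each $\eps\in(0,1]$ there is a unique viscous solution. Let $\eps_n\to0$ in $[0,1]$, and let $u_0^n\to u_0$ in $H^1$ almost surely. Denote by $u^n$ the solution with data $u_0^n$, viscous if $\eps_n>0$ and dissipative if $\eps_n=0$. Then
\[
u^n\to u\quad\text{in }\X\text{ almost surely.}
\]
In case \textup{(N3)} this remains true if the coefficient in the equation for $u^n$ is $\sigma^n$, where $\sigma^n\to\sigma$ uniformly and $(\sigma^n)$ is bounded in $W^{3,\infty}$. If $\sigma$ has no zeros, a bound in $W^{2,\infty}$ suffices.
\end{enumerate}
\end{theorem}

Since $T$ is arbitrary, the solution is global. The martingale solutions of \cite{GHKP} are limits in law of viscous solutions with smoothed data and smoothed $\sigma$. Hence they have the law of $u$ whenever (N3) holds and $\sigma$ is smoothed as in \eqref{main3}, for instance by mollification.

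We will use It\^o's formula in the following form \cite{KR}. Let $\mathsf V\subset\mathsf H\subset\mathsf V^*$ be a Gelfand triple of separable Hilbert spaces, and let $dZ=f\,dt+\sum_kg_k\,dW^k$ with $Z(0)\in\mathsf H$. Assume that $Z$, $f$, and $g_k$ are progressively measurable and almost surely square integrable in time with values in $\mathsf V$, $\mathsf V^*$, and $\mathsf H$, respectively. Then
\begin{equation}\label{KR}
d\norm Z_{\mathsf H}^2=\Big(2\langle f,Z\rangle_{\mathsf V^*,\mathsf V}+\sum_k\norm{g_k}_{\mathsf H}^2\Big)dt+2\sum_k(g_k,Z)_{\mathsf H}\,dW^k.
\end{equation}
Polarization gives the corresponding product rule.

\subsection{Removing the noise}

\begin{definition}[Coefficients and kernels]
A coefficient is a continuous function on $[0,T]\times\T$ which is Lipschitz continuous in space, uniformly in time. A kernel is a continuous function $\kappa(t,z,z')$, defined for $t\in[0,T]$ and $z-1\le z'\le z$, which is invariant under $(z,z')\mapsto(z+1,z'+1)$ and Lipschitz continuous in $(z,z')$, uniformly in time. The associated integral operator is
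\[
\K f(t,z)=\int_{z-1}^z\kappa(t,z,z')f(t,z')\,dz'.
\]
A coefficient or kernel is called smooth if all its spatial derivatives exist and are jointly continuous.
\end{definition}

For a smooth kernel one has
\begin{equation}\label{parts}
(\K f)_z=\kappa_0f+\K_1f,\qquad \K(f_z)=\kappa_0f-\K_2f,
\end{equation}
where $\kappa_0(t,z)=\kappa(t,z,z)-\kappa(t,z,z-1)$, and $\K_1$ and $\K_2$ have the kernels $\kappa_z$ and $\kappa_{z'}$.

Set $\gamma_k=0$ in the cases (N2) and (N3), and consider
\begin{equation}\label{flow}
\begin{gathered}
d\phi=\sum_k\sigma_k(\phi)\circ dW^k,\qquad dA=-\sum_k\gamma_k(\phi)A\circ dW^k,\\
dB=-\sum_k\big(\gamma_k(\phi)B+\eta_k(\phi)\big)\circ dW^k,\qquad(\phi,A,B)(0,z)=(z,1,0).
\end{gathered}
\end{equation}
In the cases (N1) and (N2), the solution has a version with the following properties, see \cite[Chapters 3, 4, and 6]{K}. Almost surely, $\phi(t,\cdot)$ is an increasing diffeomorphism of $\Real$ for all $t$, the functions $\phi-z$, $A$, and $B$ are smooth coefficients, and $A>0$. The inverse $\psi(t,\cdot)$ of $\phi(t,\cdot)$ satisfies $d\psi=-\sum_k\sigma_k\psi_x\circ dW^k$, and all these equations may be differentiated in space.

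In case (N3) we have $\phi(t,z)=X(W_t,z)$, where $X(s,\cdot)$ is the flow of the vector field $\sigma$. Here $X(s,z)-z$ is bounded in $W^{3,\infty}$, locally uniformly in $s$. This is clear if $\sigma\in W^{3,\infty}$, and it follows from $X_z=\sigma(X)/\sigma(z)$ if $\sigma\in W^{2,\infty}$ has no zeros. In particular, $\phi_z$ and $\phi_{zz}$ are coefficients.

In all cases we put $J=\phi_z$, $a=1/J$, and $\zeta_t=B\circ\psi$, and we define linear operators $\Phi_t$ by
\[
(\Phi_tv)\circ\phi=Av\quad\text{for (N1) and (N3)},\qquad J^2(\Lambda\Phi_tv)\circ\phi=\Lambda v\quad\text{for (N2)}.
\]
The new unknown $v$ is given by
\[
u(t)=\Phi_tv(t)+\zeta_t,\qquad\text{and we write}\qquad \tilde u=u\circ\phi,\quad w=v_z.
\]
There are integral operators $\K$ and $\K'$ with smooth kernels such that
\begin{equation}\label{Phi}
\tilde u=Av+B+\K v,\qquad \Phi_t^{-1}f=(A^{-1}+\K')(f\circ\phi).
\end{equation}
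Indeed, $\K=\K'=0$ for (N1) and (N3). For (N2) we have $A=1$, $B=0$, and $\Lambda v=J^2\tilde u-\tilde u_{zz}-Ja_z\tilde u_z$. By \eqref{parts} and $G(0)=G(1)$,
\[
v=\tilde u+G*\big((J^2-1)\tilde u-Ja_z\tilde u_z\big)=\tilde u+\K'\tilde u.
\]
The same computation with $\psi$ in place of $\phi$, followed by the substitution $x=\phi(t,z)$, gives the first identity in \eqref{Phi}. It follows that $\Phi_t$ and $\Phi_t^{-1}$ are bounded on $L^2$, $H^1$, and $H^2$, and strongly continuous in $t$.

\begin{lemma}\label{lem:equiv}
Let $u$ be adapted with paths in $C([0,T];L^2)\cap L^2(0,T;H^1)$, and let $F$ be any progressively measurable process with paths in $L^2(0,T;L^2)$. Then \eqref{Ito} holds if and only if, almost surely,
\begin{equation}\label{veq}
v(t)=u_0+\int_0^t\Phi_s^{-1}F(s)\,ds\quad\text{for all }t.
\end{equation}
The same is true up to a stopping time.
\end{lemma}

\begin{proof}
By the It\^o--Wentzell formula, $\zeta$ solves \eqref{Ito} with $F=0$ and $u_0=0$. Subtracting it, we may assume $\eta_k=0$. For $\chi\in C^\infty$ let $\Psi_t=(\Phi_t^{-1})^*\chi$, where the star denotes the $L^2$ adjoint. Then
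\begin{equation}\label{adj}
\begin{aligned}
d(\Phi_t^*\chi)&=-\sum_k\Phi_t^*L_k^*\chi\,dW^k+\frac12\sum_k\Phi_t^*(L_k^*)^2\chi\,dt,\\
d\Psi&=\sum_kL_k^*\Psi\,dW^k+\frac12\sum_k(L_k^*)^2\Psi\,dt.
\end{aligned}
\end{equation}
For (N1) this follows by applying the It\^o and It\^o--Wentzell formulas to
\[
\Phi_t^*\chi=AJ\,\chi\circ\phi,\qquad\Psi=\psi_x\,(\chi/A)\circ\psi,
\]
since $L_k^*\chi=\gamma_k\chi-(\sigma_k\chi)_x$. For (N2) one applies them to
\[
\Phi_t^*\Lambda\chi=\Lambda(a\,\chi\circ\phi),\qquad(\Phi_t^{-1})^*\Lambda\chi=\Lambda\big((J\chi)\circ\psi\big),
\]
and uses $L_k^*\Lambda\chi=\Lambda(\sigma_k'\chi-\sigma_k\chi_x)$. For (N3), the operators $\mathcal U(s)f=f\circ X(s,\cdot)$ form a strongly continuous group on $L^2$, generated by $L_1$, and $\Phi_t=\mathcal U(-W_t)$. Since $\chi$ lies in the domain of $(L_1^*)^2$, the map $s\mapsto\mathcal U(s)^*\chi$ is $C^2$ with values in $L^2$, and \eqref{adj} is It\^o's formula. In all cases $\Psi$ has bounded paths in $H^1$.

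If \eqref{Ito} holds, we apply the product rule in $H^1\subset L^2\subset H^{-1}$ to $\langle v,\chi\rangle=\langle u,\Psi\rangle$. The stochastic integrals cancel, and
\[
d\langle v,\chi\rangle=\langle F,\Psi\rangle dt+\sum_k\Big(\tfrac12\langle L_k^2u,\Psi\rangle+\tfrac12\langle u,(L_k^*)^2\Psi\rangle-\langle L_ku,L_k^*\Psi\rangle\Big)dt.
\]
The sum vanishes, and letting $\chi$ run through a countable dense set we get \eqref{veq}. Conversely, if \eqref{veq} holds, the product rule for $\langle u,\chi\rangle=\langle v,\Phi_t^*\chi\rangle$ and the first line of \eqref{adj} give \eqref{Ito} tested with $\chi$. Both computations can be stopped.
\end{proof}

\subsection{The normal form}

Only the structure of \eqref{veq} will matter, and we now describe it.

\begin{definition}[Expressions]
An expression of type $0$ is built from $v$ and finitely many coefficients by finitely many sums, products, and integral operators. An expression of type $1$ is built in the same way from expressions of type $0$ and from terms
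\begin{equation}\label{gen}
\K(f_0+f_1w+f_2w^2),
\end{equation}
where $\K$ is an integral operator and $f_0,f_1,f_2$ are of type $0$.
\end{definition}

By induction, every expression defines for fixed $t$ a map from $H^1$ to $C(\T)$. This map is bounded and Lipschitz continuous on bounded sets, uniformly in $t$.

\begin{definition}[Normal form]\label{def:normal}
The equation
\begin{equation}\label{NF}
v_t+bw=R+\eps(a^2w_z+lw+r),\qquad w=v_z,
\end{equation}
is in normal form if, for all $t$ and all $v\in H^1$,
\begin{equation}\label{struct}
b_z=mw+h,\qquad R_z=\tfrac12mw^2+cw+g,\qquad r_z=r_1w+r_0,
\end{equation}
where
\begin{itemize}
\item $a,m,l$ are coefficients, and $a,m>0$,
\item $b,h,r,r_0,r_1$ are of type $0$,
\item $R,c,g$ are of type $1$.
\end{itemize}
A sequence of normal forms converges to a normal form if all of them are built by the same formulas, and the coefficients and kernels converge uniformly with bounded Lipschitz constants.
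\end{definition}

\begin{lemma}\label{lem:normal}
Let $F=\eps u_{xx}-uu_x-p_x$. Almost surely, the equation $v_t=\Phi_t^{-1}F$ is in normal form, and $u_x\circ\phi-mw$ is of type $0$.
\end{lemma}

\begin{proof}
By \eqref{Phi} and \eqref{parts}, $\tilde u_z=Aw+\ell$, where $\ell=A_zv+B_z+(\K v)_z$ is of type $0$. Thus $u_x\circ\phi=mw+a\ell$ with $m=aA$. The functions $P=p\circ\phi$ and $Q=p_x\circ\phi$ are obtained by applying the integral operators with kernels $G(\phi(z)-\phi(z'))$ and $G'(\phi(z)-\phi(z'))$ to $J\tilde u^2+\frac12a\tilde u_z^2$. Hence they are of type $1$, and
\begin{equation}\label{PQ}
P_z=JQ,\qquad Q_z=J(P-\tilde u^2)-\tfrac12a(Aw+\ell)^2.
\end{equation}
With $\Pi=\frac12\tilde u^2+P$ the equation reads
\[
v_t=(A^{-1}+\K')\big(-a\Pi_z+\eps a(a\tilde u_z)_z\big).
\]
In case (N3) this is a normal form with
\begin{equation}\label{N3form}
b=av,\quad h=a_zv,\quad R=-Q,\quad g=J(v^2-P),\quad l=aa_z,\quad c=r=0.
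\end{equation}

In the cases (N1) and (N2) all coefficients and kernels are smooth. The inviscid part equals $R-bw$, where
\[
b=a\tilde u,\qquad R=-A^{-1}(b\ell+Q)-\K'(a\Pi_z).
\]
Then $b_z=mw+a\ell+a_z\tilde u$. By \eqref{parts}, $\K'(a\Pi_z)$ is a coefficient times $\Pi$ plus an integral operator applied to $\Pi$, so $R$ is of type $1$. By \eqref{parts} and \eqref{PQ}, $R_z$ is a quadratic polynomial in $w$ whose factors are expressions of type $1$. Its only quadratic term comes from $-Q_z/A$ and equals $\frac12mw^2$.

Call an expression of type $0$ affine if products are taken only with coefficients. By \eqref{parts}, the derivative of an affine expression is a coefficient times $w$ plus an affine expression. Since $\tilde u$ and $\ell$ are affine, $A^{-1}a(a\tilde u_z)_z-a^2w_z$ has the same form. So does $\K'(a(a\tilde u_z)_z)$, by two applications of \eqref{parts}. This defines $l$ and an affine $r$, and proves the last identity in \eqref{struct}.
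\end{proof}

\begin{definition}\label{def:v}
A function $v$ is a weak dissipative solution of \eqref{NF} with $\eps=0$ and initial data $v_0\in H^1$ if
\begin{enumerate}
\item\label{v1} $v\in C([0,T]\times\T)\cap L^\infty(0,T;H^1)$ and $v(t)=v_0+\int_0^t(R-bw)\,ds$ in $L^2$,
\item\label{v2} $v(t)\to v_0$ in $H^1$ as $t\downarrow0$,
\item\label{v3} $w_+\in L^3((s,T)\times\T)$ for every $s>0$.
\end{enumerate}
For $\eps>0$, a viscous solution is a solution of \eqref{NF} in $C([0,T];H^1)\cap L^2(0,T;H^2)$.
\end{definition}

A function as in \eqref{v1} belongs to $H^1$ for every $t$ and is weakly continuous in $H^1$. By Lemmas~\ref{lem:equiv} and~\ref{lem:normal}, an adapted process $u$ is a dissipative or viscous solution of \eqref{SPDE} if and only if almost every path of $v$ is a dissipative or viscous solution of \eqref{NF} with $v_0=u_0$.

\section{Uniqueness of weak dissipative solutions $v$}\label{sec:unique}

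This section and the next one are deterministic.

\begin{theorem}\label{thm:unique}
An equation in normal form has at most one weak dissipative solution for each $v_0\in H^1$. This solution is right continuous in $H^1$.
\end{theorem}

Let $v$ be a weak dissipative solution and $w_0=v_{0,z}$. The functions $b,m,h$ are continuous, while $R,c,g$ are bounded, measurable in $t$, and continuous in $z$.

\smallskip
{\it Notation:} In this section $C$ stands for constants which depend only on $T$, the normal form, and the $L^\infty(0,T;H^1)$ norms of the solutions involved. We let $j_\delta\ge0$ be a standard mollifier in $z$, supported in $[-\delta,\delta]$.

\subsection{The dummy measure}

Differentiating \eqref{NF} gives
\begin{equation}\label{weq}
w_t+(bw)_z=\tfrac12m(w^2+\Delta)+cw+g,\qquad b_z=mw+h,
\end{equation}
with $\Delta=0$. The term $\Delta$ is included for use in Section~\ref{sec:exist}. For a function $S=S(w)$ put
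\begin{equation}\label{Sigma}
\Sigma_S=m\big(wS-\tfrac12w^2S'\big)+(c-h)wS'+hS+gS'.
\end{equation}

\begin{lemma}\label{lem:ren}
Let $w\in L^\infty(0,T;L^2)$ and $b\in L^\infty(0,T;H^1)$ satisfy \eqref{weq} with bounded $m,h,c,g$ and integrable $\Delta$. If $S\in C^1(\Real)$ has a bounded derivative, then, in the sense of distributions,
\[
S(w)_t+(bS(w))_z=\Sigma_S+\tfrac12mS'(w)\Delta.
\]
\end{lemma}

\begin{proof}
Let $w^\delta=w*j_\delta$. For $b$ and $w$ in the given spaces, the commutator lemma \cite[Lemma II.1]{DL} states that $((bw)_z-b_zw)*j_\delta-bw^\delta_z\to0$ in $L^1$. Hence
\[
w^\delta_t+bw^\delta_z\to\tfrac12m(\Delta-w^2)+(c-h)w+g\quad\text{in }L^1((0,T)\times\T).
\]
Multiply by $S'(w^\delta)$, add $b_zS(w^\delta)$, and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:nu}
There is a weakly continuous family $\nu(t)$, $t\in[0,T]$, of finite measures on $\T$ such that $\nu(t)\ge w^2(t)\,dz$ for all $t$, $\nu(0)=w_0^2\,dz$, and
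\begin{equation}\label{nueq}
\nu_t+(b\nu)_z=(2c-h)w^2+2gw.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ren} with $S=w^2-(|w|-N)_+^2$. Then
\[
wS-\tfrac12w^2S'=Nw(|w|-N)_+\le w^3\one_{\{w>N\}}.
\]
By Definition~\ref{def:v}~\eqref{v3}, the right hand side tends to zero in $L^1((s,T)\times\T)$ as $N\to\infty$, for every $s>0$. All other terms are dominated by $C(1+w^2)$. Therefore the distribution
\[
\mu=(2c-h)w^2+2gw-(w^2)_t-(bw^2)_z
\]
is a nonnegative measure on $(0,T)\times\T$. Testing with cutoff functions of $t$ shows that it is finite.

We now transport the lost energy $\mu$ forward in time. Since $b$ is bounded and continuous, the problem $Z_t=b(t,Z)$, $Z(s)=z$, has a largest solution $Z(t;s,z)$ for $t\ge s$. It is continuous in $t$ and upper semicontinuous in $(s,z)$, and hence Borel measurable. Let $\lambda(t)$ be the image of $\mu|_{(0,t]\times\T}$ under $(s,z)\mapsto Z(t;s,z)$. For $\chi\in C_c^\infty((0,T)\times\T)$, Fubini's theorem gives
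\[
\int_0^T\!\!\int(\chi_t+b\chi_z)\,d\lambda(t)\,dt=\int\!\!\int_s^T\frac d{dt}\chi(t,Z(t;s,z))\,dt\,d\mu(s,z)=-\int\chi\,d\mu.
\]
Thus $\nu(t)=w^2(t)\,dz+\lambda(t)$ solves \eqref{nueq} and has bounded mass.

By \eqref{nueq}, the function $t\mapsto\int\chi\,d\nu(t)$ has a bounded distributional derivative for each $\chi\in C^1(\T)$. Hence $\nu$ becomes weakly continuous on $[0,T]$ after a change on a null set of times. The inequality $\nu(t)\ge w^2(t)\,dz$ extends to all $t$, since $w$ is weakly continuous in $L^2$. Finally, the mass of $\lambda(t)$ tends to zero as $t\downarrow0$, so Definition~\ref{def:v}~\eqref{v2} gives $\nu(0)=w_0^2\,dz$.
\end{proof}

\subsection{The equation for the characteristics}

Define $y_0$ and $\Xi$ by
\begin{equation}\label{y0}
\int_0^{y_0(\xi)}(1+w_0^2)\,dz=\xi,\qquad\Xi=\int_0^1(1+w_0^2)\,dz.
\end{equation}
They depend on the initial data only.

\begin{lemma}\label{lem:y}
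There is a Lipschitz continuous function $y:[0,T]\times\Real\to\Real$, non-decreasing in $\xi$, such that $y(t,\xi+\Xi)=y(t,\xi)+1$,
\begin{equation}\label{yeq}
y(t,\xi)=y_0(\xi)+\int_0^tb(s,y(s,\xi))\,ds,
\end{equation}
and, for all $t$ and $\xi_1<\xi_2$,
\begin{equation}\label{mass}
\int_{y(t,\xi_1)}^{y(t,\xi_2)}(1+w^2)(t,z)\,dz\le C(\xi_2-\xi_1).
\end{equation}
\end{lemma}

\begin{proof}
The measure $\rho=dz+\nu$ satisfies $\rho_t+(b\rho)_z=f$, where
\[
f=b_z+(2c-h)w^2+2gw,\qquad|f|\,dz\le C(1+w^2)\,dz\le C\rho.
\]
We regularize as in \cite[Section 8.1]{AGS}. Put $\rho^\delta=\rho*j_\delta\ge1$ and $b^\delta=((b\rho)*j_\delta)/\rho^\delta$. These functions and their $z$-derivatives are continuous, and $\rho^\delta$ is Lipschitz continuous in $t$. Since $b^\delta(t,z)$ is an average of $b(t,\cdot)$ over $[z-\delta,z+\delta]$, we have $b^\delta\to b$ uniformly. Moreover,
\[
|\rho^\delta_t+(b^\delta\rho^\delta)_z|=|f*j_\delta|\le C\rho^\delta.
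\]
Let $y^\delta$ solve $y^\delta_t=b^\delta(t,y^\delta)$ with $\int_0^{y^\delta(0,\xi)}\rho^\delta(0,z)\,dz=\xi$. Then $y^\delta$ is increasing in $\xi$ and $y^\delta(t,\xi+\Xi)=y^\delta(t,\xi)+1$. The function
\[
M(t)=\int_{y^\delta(t,\xi_1)}^{y^\delta(t,\xi_2)}\rho^\delta(t,z)\,dz
\]
satisfies $M'\le CM$, so that $M(t)\le e^{CT}(\xi_2-\xi_1)$. As $\rho^\delta\ge1$ and $|b^\delta|\le C$, the functions $y^\delta$ are uniformly Lipschitz continuous, and a subsequence converges uniformly to some $y$. Since $\rho^\delta(0)\to1+w_0^2$ in $L^1$, we obtain \eqref{yeq}. Since $\rho^\delta(t)\ge(1+w^2(t))*j_\delta$, and the latter tends to $1+w^2(t)$ in $L^1$, the bound on $M$ gives \eqref{mass}.
\end{proof}

\subsection{The equation for $U$}

Let $U(t,\xi)=v(t,y(t,\xi))$. We claim, cf.\ \cite{D,G}, that
\begin{equation}\label{Ueq}
U(t,\xi)=v_0(y_0(\xi))+\int_0^tR(s,y(s,\xi))\,ds.
\end{equation}
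Indeed, write $y=y(t,\xi)$. For almost every $t$,
\[
\frac d{dt}(v*j_\delta)(t,y)=(R*j_\delta)(t,y)+\int j_\delta(y-z)\big(b(t,y)-b(t,z)\big)w(t,z)\,dz.
\]
With $I=[y-\delta,y+\delta]$, the last integral is at most
\[
C\delta^{-1}\norm{b_z(t)}_{L^1(I)}\norm{w(t)}_{L^1(I)}\le C\norm{b_z(t)}_{L^2(I)}\norm{w(t)}_{L^2(I)}
\]
in absolute value. This is bounded and tends to zero for each $t$. As $R(t,\cdot)$ is continuous, \eqref{Ueq} follows by dominated convergence. By \eqref{mass} and \eqref{Ueq}, $U$ is Lipschitz continuous.

\subsection{The equations for $y_\xi$ and $U_\xi$}

Let $V(t,\xi)=\int_0^{y(t,\xi)}w^2(t,z)\,dz$. In what follows, functions of $(t,z)$ are evaluated at $z=y(t,\xi)$. The substitution $z=y(t,\xi)$ is valid for every integrable function, because $y(t,\cdot)$ is monotone and Lipschitz continuous. Together with \eqref{mass} it gives, for every $t$ and almost every $\xi$,
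\begin{equation}\label{rel}
U_\xi=wy_\xi,\qquad V_\xi=w^2y_\xi,\qquad y_\xi V_\xi=U_\xi^2,\qquad 0\le y_\xi\le y_\xi+V_\xi\le C.
\end{equation}
Take the difference of \eqref{yeq}, and of \eqref{Ueq}, at two labels, insert \eqref{struct}, substitute, and use Fubini's theorem. For every $t$ and almost every $\xi$ we obtain
\begin{equation}\label{dereq}
\begin{aligned}
y_\xi(t,\xi)&=y_\xi(0,\xi)+\int_0^t(hy_\xi+mU_\xi)\,ds,\\
U_\xi(t,\xi)&=U_\xi(0,\xi)+\int_0^t\big(\tfrac12mV_\xi+cU_\xi+gy_\xi\big)\,ds.
\end{aligned}
\end{equation}
We use the right hand sides as representatives of $y_\xi$ and $U_\xi$. Then, for almost every $\xi$, both functions are Lipschitz continuous in $t$, \eqref{dereq} holds for all $t$, and \eqref{rel} holds for almost every $t$. By continuity, $y_\xi\ge0$ and $U_\xi^2\le Cy_\xi$ for all $t$.

Let $(\alpha,\beta)$ be the solution, on all of $[0,T]$, of the linear system
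\begin{equation}\label{lin}
\alpha_t=\tfrac12h\alpha+\tfrac12m\beta,\qquad\beta_t=g\alpha+(c-\tfrac12h)\beta,
\end{equation}
with
\[
(\alpha,\beta)(0,\xi)=\frac{(1,w_0(y_0(\xi)))}{\sqrt{1+w_0^2(y_0(\xi))}}.
\]
Denote by $\tau(\xi)$ the first zero of $\alpha(\cdot,\xi)$, with $\tau(\xi)=\infty$ if there is none.

\begin{lemma}\label{lem:rep}
For almost every $\xi$ and all $t\in[0,T]$,
\begin{equation}\label{rep}
(y_\xi,U_\xi,V_\xi)=(\alpha^2,\alpha\beta,\beta^2)\,\one_{\{t<\tau(\xi)\}},
\end{equation}
where $V_\xi$ is represented by $U_\xi^2/y_\xi$ if $y_\xi>0$ and by $0$ otherwise.
\end{lemma}

\begin{proof}
By \eqref{rel} and Definition~\ref{def:v}~\eqref{v3},
\[
\int_0^\Xi\!\!\int_s^T\frac{(U_\xi)_+^3}{y_\xi^2}\one_{\{y_\xi>0\}}\,dt\,d\xi=\int_s^T\!\!\int_\T w_+^3\,dz\,dt<\infty\quad\text{for }s>0.
\]
We may therefore fix a $\xi$ for which the inner integral on the left is finite for all $s>0$.

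On a time interval where $y_\xi>0$, put $\hat\alpha=\sqrt{y_\xi}$ and $\hat\beta=U_\xi/\sqrt{y_\xi}$, so that $V_\xi=\hat\beta^2$. By \eqref{dereq}, $\hat\alpha_t=\frac12h\hat\alpha+\frac12m\hat\beta$ and
\[
\hat\beta_t=\frac{\frac12m\hat\beta^2+c\hat\alpha\hat\beta+g\hat\alpha^2-\hat\beta\hat\alpha_t}{\hat\alpha}=g\hat\alpha+(c-\tfrac12h)\hat\beta.
\]
Thus $(\hat\alpha,\hat\beta)$ solves \eqref{lin}. By \eqref{y0}, $(1+w_0^2)y_\xi=1$ at $t=0$ for almost every $\xi$. Hence $y_\xi(0,\xi)>0$, and $(\hat\alpha,\hat\beta)=(\alpha,\beta)$ up to the first zero of $y_\xi$, which therefore equals $\tau(\xi)$.

It remains to show that $y_\xi$ stays zero. Otherwise there are $0<t_0<t_1$ with $y_\xi(t_0,\xi)=0$ and $y_\xi>0$ on $(t_0,t_1)$. On this interval $(\hat\alpha,\hat\beta)$ is a nontrivial solution of a linear system with bounded coefficients. It therefore has a nonzero limit $(0,\beta_0)$ at $t_0$. Since $m>0$ and $\hat\alpha>0$, the first equation in \eqref{lin} forces $\beta_0>0$. Also $\hat\alpha=O(t-t_0)$. Consequently
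\[
\frac{(U_\xi)_+^3}{y_\xi^2}=\frac{\hat\beta_+^3}{\hat\alpha}
\]
is not integrable near $t_0$, contrary to the choice of $\xi$.
\end{proof}

By \eqref{rep}, the function $\norm{w(t)}_{L^2}^2=\int_0^\Xi\beta^2\one_{\{t<\tau\}}\,d\xi$ is right continuous. Since $v$ is weakly continuous in $H^1$, it is right continuous in $H^1$.

\subsection{The last step in the proof of Theorem~\ref{thm:unique}}

Let $v$ and $\bar v$ be two weak dissipative solutions with the same data. We mark the quantities belonging to $\bar v$ with a bar. The functions $(y,U,\alpha,\beta)$ and $(\bar y,\bar U,\bar\alpha,\bar\beta)$ agree at $t=0$. Put
\begin{align*}
E(t)&=\esssup_\xi\,\sup_{s\le t}\big(|y-\bar y|+|U-\bar U|+|\alpha-\bar\alpha|+|\beta-\bar\beta|\big)(s,\xi),\\
E_\alpha(t)&=\esssup_\xi\,\sup_{s\le t}|\alpha-\bar\alpha|(s,\xi),\qquad I(t)=\int_0^\Xi\big|\one_{\{t<\tau\}}-\one_{\{t<\bar\tau\}}\big|\,d\xi.
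\end{align*}

{\it Step 1: The breaking times.} We show that, for almost every $\xi$,
\begin{equation}\label{tau}
|\min(t,\tau)-\min(t,\bar\tau)|\le CE_\alpha(t).
\end{equation}
By \eqref{lin}, $C^{-1}\le\alpha^2+\beta^2\le C$ and $|\alpha_t|+|\beta_t|\le C$. At $t=\tau$ we have $\alpha=0$ and $\frac12m\beta=\alpha_t\le0$, so $\beta\le-C^{-1/2}$. Hence there are $c_0,\delta_0>0$, independent of $\xi$, such that
\[
\alpha(\tau+s,\xi)\le-c_0s\quad\text{for }0\le s\le\min(\delta_0,T-\tau).
\]
By symmetry we may assume that $s_1=\min(t,\bar\tau)-\tau>0$. For $s=\min(s_1,\delta_0)$ we have $\bar\alpha(\tau+s,\xi)\ge0$, and thus $c_0s\le E_\alpha(t)$. As $s_1\le\max(1,T/\delta_0)s$, this proves \eqref{tau}.

Integrating \eqref{tau} over $\xi$, and using $y_\xi(t,\xi)=\alpha^2(\min(t,\tau),\xi)$, we find
\begin{equation}\label{Iest}
\int_0^tI(s)\,ds\le CE_\alpha(t),\qquad|y_\xi-\bar y_\xi|(t,\xi)\le CE(t).
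\end{equation}
Furthermore, by \eqref{rep},
\begin{equation}\label{UVest}
\int_0^\Xi\big(|U_\xi-\bar U_\xi|+|V_\xi-\bar V_\xi|\big)(t,\xi)\,d\xi\le C(E(t)+I(t)).
\end{equation}

{\it Step 2: The expressions.} Let $f$ and $\bar f$ be the same expression, evaluated on $v$ and on $\bar v$. Then
\begin{equation}\label{fest}
|f(t,y(t,\xi))-\bar f(t,\bar y(t,\xi))|\le
\begin{cases}
CE(t),&\text{for type }0,\\
C(E(t)+I(t)),&\text{for type }1.
\end{cases}
\end{equation}
This follows by induction. The first bound holds for $v$ and for coefficients. Both bounds are preserved under sums and products, since expressions are bounded. They are preserved under integral operators because of \eqref{Iest} and
\[
\K f(t,y(t,\xi))=\int_{\xi-\Xi}^\xi\kappa\big(t,y(t,\xi),y(t,\xi')\big)\,(fy_\xi)(t,\xi')\,d\xi'.
\]
For a term \eqref{gen} the same formula holds with $f_0y_\xi+f_1U_\xi+f_2V_\xi$ in place of $fy_\xi$, and the second bound follows from \eqref{Iest} and \eqref{UVest}.

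{\it Step 3: Gronwall's inequality.} The equation for $\alpha$ involves only $m$ and $h$, which are of type $0$. Hence $E_\alpha(t)\le C\int_0^tE\,ds$. From \eqref{yeq}, \eqref{Ueq}, \eqref{lin}, \eqref{fest}, and \eqref{Iest} we now get
\[
E(t)\le C\int_0^t(E+I)\,ds\le C\int_0^tE\,ds+CE_\alpha(t)\le C\int_0^tE\,ds.
\]
Thus $E=0$, so $y=\bar y$ and $U=\bar U$. Since $y(t,\cdot)$ is surjective, $v=\bar v$. This proves Theorem~\ref{thm:unique}.

\section{Existence and stability of weak dissipative solutions $v$}\label{sec:exist}

The normal form by itself gives an energy bound only for short times. The next result shows that a bound along one sequence of viscous solutions is all that is needed.

\begin{theorem}\label{thm:stab}
Consider a convergent sequence of normal forms, viscosities $\eps_n\to0$ in $[0,1]$, and data $v_0^n\to v_0$ in $H^1$.
\begin{enumerate}
\item\label{stab1} Assume that $\eps_n>0$ and that the viscous solutions $v^n$ exist on $[0,T]$ and are bounded in $L^\infty(0,T;H^1)$. Then the limit equation has a weak dissipative solution $v$ with data $v_0$, and $v^n\to v$ in $\X$.
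\item\label{stab2} Assume that the limit equation has a weak dissipative solution $v$ on $[0,T]$ with data $v_0$. Then for large $n$ the $n$-th problem has a solution $v^n$ on $[0,T]$, viscous if $\eps_n>0$ and dissipative if $\eps_n=0$, and $v^n\to v$ in $\X$.
\end{enumerate}
In both cases $v_z(t,z)\le C(1+1/t)$ for all $t>0$ and almost every $z$.
\end{theorem}

\subsection{The viscous equation}\label{sub:visc}

Let $\eps\in(0,1]$. For $v\in H^2$ one has
\[
-\eps\langle a^2v_{zz}+lv_z,\Lambda v\rangle\ge C_\eps^{-1}\norm v_{H^2}^2-C_\eps\norm v_{H^1}^2.
\]
By Lions' theorem \cite[Chapter 3]{LM} in the triple $H^2\subset H^1\subset L^2$, the linear equation $v_t=\eps(a^2v_{zz}+lv_z)+f$, with $f\in L^2(0,T;L^2)$ and $v(0)\in H^1$, has a unique solution in $C([0,T];H^1)\cap L^2(0,T;H^2)$, and
\[
\norm{v(t)}_{H^1}^2\le C_\eps\Big(\norm{v(0)}_{H^1}^2+\int_0^t\norm f_{L^2}^2\,ds\Big).
\]
The map $v\mapsto R-bw+\eps r$ from $H^1$ to $L^2$ is Lipschitz continuous on bounded sets. If we compose it with the projection onto a ball of $H^1$, the Picard iteration converges on $[0,T]$. Enlarging the ball, we obtain a unique maximal viscous solution, which exists on $[0,T]$ unless its $H^1$ norm becomes unbounded. The iteration also shows that the solution up to time $t$ is a measurable function of the data and of the coefficients and kernels up to time $t$.

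Put $b^\eps=b-\eps l$, $h^\eps=h-\eps l_z$, $c^\eps=c+\eps r_1$, and $g^\eps=g+\eps r_0$. Then
\begin{equation}\label{wvisc}
w_t+(b^\eps w)_z=\tfrac12mw^2+c^\eps w+g^\eps+\eps(a^2w_z)_z,\qquad b^\eps_z=mw+h^\eps.
\end{equation}
Since $w\in L^2(0,T;H^1)$ and $w_t\in L^2(0,T;H^{-1})$, the chain rule applies. If $S$ is convex with Lipschitz continuous derivative and $0\le\chi\in C^\infty(\T)$, then $\int S(w)\chi\,dz$ is absolutely continuous in $t$ and
\begin{equation}\label{Svisc}
\frac d{dt}\int S(w)\chi\,dz\le\int\Sigma^\eps_S\,\chi+S(w)\big(b^\eps\chi_z+\eps(a^2\chi_z)_z\big)\,dz.
\end{equation}
Here $\Sigma_S^\eps$ is \eqref{Sigma} with $h^\eps,c^\eps,g^\eps$ in place of $h,c,g$. Besides $S=w^2$ we will use, for $N\geq 1$, the convex functions
\[
\theta=(-w-N)_+,\qquad S_N=w^2-\theta^2.
\]
One has $S_N'=2(w+\theta)\ge-2N$, $wS_N'=2S_N-2N\theta$, and $wS_N-\frac12w^2S_N'=-N\theta^2-N^2\theta$. Hence
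\begin{equation}\label{SigmaN}
\Sigma_{S_N}=-mN\theta^2+(2c-h)S_N+2gw-\big(mN^2+2N(c-h)-2g\big)\theta.
\end{equation}
The last bracket is nonnegative for large $N$.

\begin{lemma}\label{lem:visc}
Let $v$ be a viscous solution with $\eps\le1$. At almost every time at which $\norm{v(t)}_{H^1}\le M$,
\begin{equation}\label{loc}
\frac d{dt}\norm v_{L^2}^2\le C,\qquad\frac d{dt}\norm w_{L^2}^2\le C.
\end{equation}
If $\norm{v(t)}_{H^1}\le M$ on $[0,T]$, then also
\begin{equation}\label{one}
w\le C\Big(1+\frac1t\Big),\qquad\iint_{\{|w|>N\}}w^2\,dz\,dt\le\frac CN\quad\text{for }N\ge1.
\end{equation}
The constant $C$ depends on $M$ and $T$ but not on $\eps$, and it is uniform along a convergent sequence of normal forms.
\end{lemma}

\begin{proof}
The first bound in \eqref{loc} follows on multiplying \eqref{NF} by $v$ and integrating by parts. The second one is \eqref{Svisc} with $S=w^2$ and $\chi=1$.

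Let $m_0=\min m$, and choose $k_0>0$ such that
\[
-\tfrac12mw^2+(c^\eps-h^\eps)w+g^\eps\le-\tfrac14m_0w^2\quad\text{whenever }w\ge k_0.
\]
For almost every $s$ we have $w(s)\in H^1\subset L^\infty$. For such an $s$ put $k(t)=k_0+4/(m_0(t-s+\delta))$, with $\delta>0$ so small that $k(s)\ge\norm{w(s)}_{L^\infty}$. Then $k'\ge-\frac14m_0k^2$. Testing \eqref{wvisc} with $q=(w-k)_+$ gives
\[
\frac12\frac d{dt}\int q^2\,dz\le-\int b^\eps qq_z\,dz-\eps\int a^2q_z^2\,dz\le C_\eps\int q^2\,dz.
\]
Since $q(s)=0$, we get $w(t)\le k_0+4/(m_0(t-s))$ for $t>s$. Letting $s\to0$ proves the first bound in \eqref{one}.

In particular, for large $N$ the set $\{w>N\}$ is contained in $\{t\le C/N\}$, so it contributes at most $C/N$ to the integral in \eqref{one}. Next, \eqref{Svisc} with $\chi=1$ and \eqref{SigmaN} give $N\iint\theta^2\le C$ for large $N$. As $w^2\le4\theta^2$ on $\{w<-2N\}$, the second bound follows.
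\end{proof}

\subsection{The vanishing viscosity limit}

We prove Theorem~\ref{thm:stab}~\eqref{stab1}, adapting the argument of \cite{XZ}.

{\it Step 1: Weak limits.} The derivatives $v^n_t$ are bounded in $L^\infty(0,T;H^{-1})$. Hence, along a subsequence, $v^n\to v$ uniformly and $w^n(t)\rightharpoonup w(t)$ in $L^2$ for every $t$. By Lemma~\ref{lem:visc},
\[
w\le C(1+1/t),\qquad\norm{w(t)}_{L^2}^2\le\norm{w_0}_{L^2}^2+Ct.
\]
Together with weak continuity, this gives Definition~\ref{def:v}~\eqref{v2} and~\eqref{v3}.

By \eqref{one}, the functions $(w^n)^2$ are uniformly integrable. We may thus assume that $f(w^n)$ converges weakly in $L^1$ for each of the functions $f=w^2,S_N,\theta,\theta^2$ and every integer $N$. Write the limit as $f(w)+[f]$. By convexity $[f]\ge0$, and
\begin{equation}\label{Delta}
\Delta:=[w^2]=[S_N]+[\theta^2].
\end{equation}
By \eqref{loc}, for almost every $t$,
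\begin{equation}\label{Delta0}
\int\Delta(t,z)\,dz\le\norm{w_0}_{L^2}^2+Ct-\norm{w(t)}_{L^2}^2,
\end{equation}
and the right hand side tends to zero as $t\downarrow0$.

{\it Step 2: The expressions.} Expressions of type $0$ converge uniformly. For $0\le\chi\in C^\infty$, \eqref{Svisc} shows that the functions $t\mapsto\int(w^n)^2\chi\,dz-C_\chi t$ are non-increasing. They converge weakly, and hence almost everywhere. Consequently, for almost every $t$, the measures $(w^n)^2(t)\,dz$ converge weakly to $(w^2+\Delta)(t)\,dz$, which has no atoms. For these $t$ the terms \eqref{gen} converge for every $z$. By induction, all expressions of type $1$ converge boundedly and almost everywhere.

For the moment let $R,c,g$ denote these limits. They coincide with the corresponding expressions in $v$ if $\Delta=0$. Passing to the limit in \eqref{wvisc}, we see that \eqref{weq} holds.

{\it Step 3: The defect vanishes.} Since $w$ is bounded from above away from $t=0$, Lemma~\ref{lem:ren} applies to $S_N$. It gives
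\[
\frac d{dt}\int S_N(w)\,dz=\int\Sigma_{S_N}+\tfrac12mS_N'(w)\Delta\,dz\ge\int\Sigma_{S_N}-mN\Delta\,dz.
\]
We subtract this from the limit of \eqref{Svisc} with $S=S_N$ and $\chi=1$. For large $N$, \eqref{SigmaN} and \eqref{Delta} yield, in the sense of distributions on $(0,T)$,
\begin{align*}
\frac d{dt}\int[S_N]\,dz&\le\int-mN[\theta^2]+(2c-h)[S_N]+mN\Delta\,dz\\
&=\int(mN+2c-h)[S_N]\,dz\le C_N\int[S_N]\,dz.
\end{align*}
As $0\le[S_N]\le\Delta$, \eqref{Delta0} and Gronwall's inequality imply $[S_N]=0$. Then $\iint\Delta=\iint[\theta^2]\le C/N$ by \eqref{one}, and hence $\Delta=0$.

Thus $w^n\to w$ in $L^2((0,T)\times\T)$, and passing to the limit in \eqref{NF} shows that $v$ is a weak dissipative solution. By Theorem~\ref{thm:unique}, the whole sequence converges.

\subsection{The last step in the proof of Theorem~\ref{thm:stab}}

Let $v$ be as in \eqref{stab2} and $M=\sup_t\norm{v(t)}_{H^1}$. Assume first that $\eps_n>0$. By \eqref{loc} there is a $\delta\in(0,T)$, independent of $n$, with the following property. If $\norm{v^n(s)}_{H^1}\le M+1$, then $v^n$ exists and satisfies $\norm{v^n(t)}_{H^1}\le M+2$ on $[s,s+2\delta]\cap[0,T]$.

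In particular, the bound $M+2$ holds on $[0,\delta]$ for large $n$. Suppose that it holds on $[0,t_1]$ for large $n$, where $t_1\ge\delta$. By \eqref{stab1} and Theorem~\ref{thm:unique}, both applied on $[0,t_1]$, we have $v^n\to v$ in $L^2(0,t_1;H^1)$. For large $n$ there is therefore an $s_n\in[t_1-\delta,t_1]$ with $\norm{v^n(s_n)}_{H^1}\le M+1$. Hence the bound extends to $[0,\min(t_1+\delta,T)]$. After finitely many steps we reach $T$, and \eqref{stab1} gives $v^n\to v$ in $\X$. Taking all normal forms equal to the limit one, we see that every weak dissipative solution is such a limit and so satisfies the one-sided bound.

It remains to treat $\eps_n=0$. Let $v^{n,\eps}$ be the viscous solution of the $n$-th problem with viscosity $\eps$, and let $\vartheta>0$. For all large $n$ and all small $\eps>0$, with thresholds depending only on $\vartheta$, the solution $v^{n,\eps}$ exists on $[0,T]$, is bounded by $M+2$ in $H^1$, and satisfies $\norm{v^{n,\eps}-v}_\X\le\vartheta$. Otherwise there would be sequences $n_j\to\infty$ and $\eps_j\to0$ contradicting the case already proved. Now fix a large $n$ and let $\eps\to0$. By \eqref{stab1}, the weak dissipative solution $v^n$ exists and $\norm{v^n-v}_\X\le\vartheta$. This proves Theorem~\ref{thm:stab}.

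\section{Existence and uniqueness of weak dissipative solutions $u$}\label{sec:final}

To deduce Theorem~\ref{main} we need the bound assumed in Theorem~\ref{thm:stab}~\eqref{stab1}. For \eqref{SCH} an estimate of this kind is contained in \cite{HKP,GHKP}. We give the proof for all three types of noise.

\begin{lemma}\label{lem:energy}
For $\eps\in(0,1]$, the equation \eqref{SPDE} has a unique viscous solution $u^\eps$. There is a constant $C$, independent of $\eps$ and $u_0$, such that for every $\Omega_0\in\mathcal F_0$
\begin{equation}\label{energy}
\Ex\Big[\one_{\Omega_0}\sup_{t\le T}\norm{u^\eps(t)}_{H^1}^2\Big]\le C\,\Ex\Big[\one_{\Omega_0}\big(1+\norm{u_0}_{H^1}^2\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:equiv} and Section~\ref{sub:visc}. Let $v$ be the maximal viscous solution of \eqref{NF}, which is adapted. By Lemma~\ref{lem:equiv}, $u=\Phi v+\zeta$ solves \eqref{Ito} up to the time at which $\norm v_{H^1}$ reaches any given level.

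We apply \eqref{KR} in $H^2\subset H^1\subset L^2$ and write $(f,g)_1=\langle\Lambda f,g\rangle$. First,
\[
(u,uu_x+p_x)_1=\tfrac12\int u_x^3\,dx-\tfrac12\int u_x^3\,dx=0,\qquad(u,u_{xx})_1\le0.
\]
Next fix $k$ and omit it from the notation. We have $L=\sigma\partial_x+\gamma+L'$, where $L'$ is bounded from $L^2$ to $H^1$ and from $H^1$ to $H^2$. For $f\in H^2$ and $g\in H^1$, integration by parts gives
\[
\mathcal E(f,g):=(Lf,g)_1+(f,Lg)_1=\int(2\gamma+\sigma')f_xg_x\,dx+O\big(\norm f_{H^1}\norm g_{L^2}\big).
\]
With $g=Lu+\eta$, the $k$-th noise contributes
\[
\big(\mathcal E(u,g)+(\eta,g)_1\big)\,dt-\big(\mathcal E(u,u)+2(u,\eta)_1\big)\,dW
\]
to $d\norm u_{H^1}^2$. Both $g$ and $g_x-\sigma u_{xx}$ are bounded in $L^2$ by $C(1+\norm u_{H^1})$, and
\[
\int(2\gamma+\sigma')\sigma u_xu_{xx}\,dx=-\frac12\int\big((2\gamma+\sigma')\sigma\big)'u_x^2\,dx.
\]
Altogether,
\[
d\norm u_{H^1}^2\le C(1+\norm u_{H^1}^2)\,dt+\sum_kH_k\,dW^k,\qquad|H_k|\le C(1+\norm u_{H^1}^2).
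\]
We stop, in addition, when $\norm u_{H^1}$ reaches a given level, and apply the Burkholder--Davis--Gundy and Gronwall inequalities. Letting both levels tend to infinity gives \eqref{energy}, with the supremum taken over the maximal interval of existence. Choosing $\Omega_0=\{\norm{u_0}_{H^1}\le j\}$ for $j\in\mathbb N$, we see that $\norm u_{H^1}$, and hence $\norm v_{H^1}$, is almost surely bounded on that interval. So the solution exists on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Two weak dissipative solutions of \eqref{SPDE} give, almost surely, two weak dissipative solutions of the same normal form with the same data. They coincide by Theorem~\ref{thm:unique}.

By \eqref{energy} and Fatou's lemma,
\[
\liminf_{n\to\infty}\,\sup_{t\le T}\big\Vert u^{1/n}(t)\big\Vert_{H^1}<\infty\quad\text{almost surely.}
\]
Thus, for almost every outcome, some subsequence of the corresponding functions $v^{1/n}$ is bounded in $L^\infty(0,T;H^1)$. Theorem~\ref{thm:stab}~\eqref{stab1} provides a weak dissipative solution $v$ of \eqref{NF} on $[0,T]$. The subsequence depends on the outcome, but by Theorem~\ref{thm:stab}~\eqref{stab2} the whole sequence $v^{1/n}$ converges to $v$. Therefore $v$ is adapted, and $u=\Phi v+\zeta$ is a weak dissipative solution of \eqref{SPDE}.

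The solution of \eqref{flow} is a measurable function of $W$. Hence each $u^{1/n}$, and also the limit $u$, is a measurable function of $(u_0,W)$ which does not depend on the probability space. Since $u_0$ and $W$ are independent, the law of $u_0$ determines the law of $u$.

Right continuity follows from Theorem~\ref{thm:unique}. The bound \eqref{Oleinik} follows from Theorem~\ref{thm:stab} and Lemma~\ref{lem:normal}, and the moment bound from \eqref{energy} and Fatou's lemma.

Finally, the convergence in \eqref{main3} is Theorem~\ref{thm:stab}~\eqref{stab2}, applied to almost every outcome. If $\sigma$ is replaced by $\sigma^n$ in case (N3), then the functions $\phi^n-z$ converge uniformly and are bounded in $L^\infty(0,T;W^{3,\infty})$. Hence their first two spatial derivatives converge uniformly, and the normal forms \eqref{N3form} converge. So $v^n\to v$ in $\X$, and therefore $u^n=v^n\circ\psi^n\to u$ in $\X$.
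\end{proof}

\appendix

\section{A cuspon example}\label{app}

We show that the exponent $3$ in Definition~\ref{def:u}~\eqref{L3} is optimal, already for \eqref{SCH} with constant $\sigma$. In this case $u(t,x)=v(t,x-\sigma W_t)$, and \eqref{NF} with $\eps=0$ is the deterministic CH equation. We use a stationary periodic cuspon, one of the traveling waves classified in \cite{Le1}.

For $\lambda>1$ let
\[
f(q)=(1-q)(\lambda-q)(\lambda+1+q)=q^3-(\lambda^2+\lambda+1)q+\lambda(\lambda+1).
\]
The integral $\int_0^1\sqrt{q/f(q)}\,dq$ is continuous in $\lambda$. It tends to $\infty$ as $\lambda\downarrow1$ and to $0$ as $\lambda\to\infty$, so we can choose $\lambda$ such that it equals $\frac12$. Then there is a continuous, even function $q$ on $\T$, smooth for $z\ne0$, which increases from $q(0)=0$ to $q(\frac12)=1$ and satisfies
\[
qq_z^2=f(q),\qquad q_z^2+2qq_{zz}=3q^2-(\lambda^2+\lambda+1)\qquad\text{for }z\neq0.
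\]
Put $P=\frac12(\lambda^2+\lambda+1-q^2)$. The derivative $P_z=-qq_z$ is continuous, also at $z=0$, since $|qq_z|=\sqrt{qf(q)}$. The second identity above therefore gives $P-P_{zz}=q^2+\frac12q_z^2$ on all of $\T$, in the sense of distributions. Moreover,
\[
\int_\T|q_z|^s\,dz=2\int_\T(q_z)_+^s\,dz=2\int_0^1\Big(\frac{f(q)}q\Big)^{(s-1)/2}dq,\qquad s\ge1,
\]
which is finite precisely if $s<3$. Thus $q\in H^1$ is a stationary weak solution of the CH equation.

Consequently, $u(t,x)=q(x-\sigma W_t)$ solves \eqref{Ito}. It is continuous in $H^1$ and has constant energy, so it satisfies the energy inequality of \cite{GHKP}. It also has $u_x\in L^\infty(0,T;L^s)$ for every $s<3$. But it violates Definition~\ref{def:u}~\eqref{L3}, and hence differs from the weak dissipative solution with the same initial data given by Theorem~\ref{main}.

\end{document}
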